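# Flashing quantum ratchets with arbitrarily high transport quality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We optimize the quality of quantum ratchet transport, defined as the squared current divided by the ballistic dispersion rate, over all periodic modulations of the height of a biharmonic lattice. If the lattice breaks parity, the quality has no upper bound. For any target velocity we construct an arbitrarily weak periodic drive under which a wave packet of any given width moves at that velocity and spreads at an arbitrarily small rate. The drive uses no information on the shape of the packet and tolerates all but a small fraction of switch-on times. More generally, the asymptotic velocity can be brought arbitrarily close to any continuous function of the initial momentum with at most linear growth. The results are proved for the full Schrödinger equation in the infinite-time limit.

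## I. INTRODUCTION

A lattice whose height is modulated in time can set ultracold atoms into directed motion without a bias or a running wave [1–3]. Coherent motion of this kind comes with ballistic spreading. Zhan, Denisov, Ponomarev and Hänggi [4] quantified the competition by a quantum Péclet number, the quality $Q=J^2/D_{\rm eff}$. They related it to the slopes of the Floquet bands and located favorable frequencies of a two-harmonic drive numerically. They expected poor quality for narrow packets, and they left open the problem of finding a protocol that maximizes $Q$.

Other routes to low dispersion are known. Regular islands in phase space support nearly straight Floquet bands [5]. Dupont *et al.* [6] realized such a ratchet by modulating both the amplitude and the position of a lattice. It carries states matched to the island, and Floquet-state mixing degrades it unless the parameters or the initial state are tailored. In tight-binding models, dispersion can be removed by fine-tuned helical channels [7] or by an echo [8]. To our knowledge, none of these works provides a bound for arbitrary packets, at infinite time, in a continuum lattice driven through its height alone.

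Here we give such a bound and show that the supremum of $Q$ is infinite for every packet. Two obstacles have to be overcome. First, height modulation addresses opposite momenta at the same frequency. We separate them by a chirped pulse that drives a closed three-level loop. Phase-controlled passage through an exact crossing in such a loop is known from the enantioselective excitation of molecules [9]. Chirped Bragg transitions [10] and adiabatic control of ensembles [11] are also established tools. Our addition is a pulse pair that acts on one side of the momentum axis only.

Second, an accurate single period does not by itself control $D_{\rm eff}$, because small errors accumulate and the quasienergy spectrum has no protecting gap. We show that a fixed number of periods determines the asymptotic velocity, uniformly in the pulse parameters. The proof rests on a sum rule that needs no information on gaps.

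## II. FLASHING RATCHET SETUP

We use the lattice of Ref. [4], with $\hbar$ and the mass equal to one:

$$
H(t)=\frac{p^2}{2}+E(t)U(x),\qquad U(x)=\cos x+s\cos(2x+\theta_p).\tag{1}
$$

The drive $E$ is any smooth real function with some period $T$. A *packet* is a normalized, smooth, rapidly decaying function $\psi$, released at a switch-on time $t_0$. The transport characteristics are

$$
J=\lim_{t\to\infty}\frac{\langle x(t)\rangle}{t},\qquad
D_{\rm eff}=\lim_{t\to\infty}\frac{\langle x(t)^2\rangle-\langle x(t)\rangle^2}{t^2},\qquad
Q=\frac{J^2}{D_{\rm eff}},\tag{2}
$$

with $Q=\infty$ if $D_{\rm eff}=0\ne J$. For our drives we will prove that $x(t)\psi/t$ converges in norm to a limit $V\psi$. This is the analog of the asymptotic velocity of a static lattice [12]. For every real $v$ it follows that

$$
(J-v)^2+D_{\rm eff}=\|(V-v)\psi\|^2.\tag{3}
$$

We write momenta as $k=\kappa+m$, with $\kappa\in[0,1]$ and $m\in\mathbb Z$. Each $\kappa$ labels an invariant subspace, whose plane waves are denoted by $|m\rangle$ or $|k\rangle$. In this subspace $H_0=p^2/2$ has eigenvalues $e_k=k^2/2$, and

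$$
\langle k+1|U|k\rangle=\tfrac12,\qquad \langle k+2|U|k\rangle=\tfrac s2e^{i\theta_p}.
$$

Let $W(t,t')$ be the propagator. Put $W(t)=W(t,0)$, $F=W(T)$ and $p(t)=W(t)^\dagger pW(t)$. Since $\partial_\kappa H=p$, the velocity averaged over $n$ periods is

$$
A_n=\frac1{nT}\int_0^{nT}p(t)\,dt=\frac{i}{nT}F^{-n}\partial_\kappa F^n.\tag{4}
$$

With $\langle m\rangle=1+|m|$, we measure packets and $\kappa$-dependent operators by

$$
\|\psi\|_*=\sum_m\langle m\rangle^2\sup_\kappa|\hat\psi(\kappa+m)|,
$$

$$
|Y|_m=\Big(\int_0^1\|Y(\kappa)|m\rangle\|^2d\kappa\Big)^{1/2},\qquad
|||Y|||=\sup_m\frac{|Y|_m}{\langle m\rangle^{2}}.
$$

The norm $\|\psi\|_*$ is finite for every packet, and the triangle inequality gives

$$
\|Y\psi\|\le|||Y|||\;\|\psi\|_*.\tag{5}
$$

## III. SYMMETRY BREAKING IN MOMENTUM SPACE

If $s\sin\theta_p=0$, the lattice is even, and an even packet has $J=0$ for every drive [4]. From now on we assume $s\sin\theta_p\neq0$.

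Take an interval $I=[q_-,q_+]$, a phase $\theta$, and small parameters $0<\eta\le\rho$. A *pulse* lasts for the time $t_I=(q_+-q_-)/(\rho\eta^2)$ and has the form

$$
E(t)=4\eta\,\chi(t)\Big[\cos\varphi_1+\cos\varphi_2+\frac1{2s}\cos(\varphi_1+\varphi_2+\theta)\Big],\tag{6}
$$

where $\varphi_1(0)=\varphi_2(0)=0$ and

$$
\dot\varphi_1=q-\tfrac12-\tfrac32\eta,\qquad
\dot\varphi_2=q+\tfrac12+\tfrac32\eta,\qquad
q(t)=q_-+\rho\eta^2t.
$$

The envelope is $\chi(t)=\chi_0(\eta^2t)\,\chi_0(\eta^2(t_I-t))$, where $\chi_0$ is a fixed smooth step rising from $0$ to $1$ on $[0,1]$. Thus $\chi=1$ whenever $q$ is at least $\rho$ away from the ends of $I$.

As $\eta\to0$, the first-order resonances at a given $q$ connect the momenta within the clusters

$$
\{q-1,\,q,\,q+1\},\quad
\{2q-\tfrac12,\,2q+\tfrac12\},\quad
\{\tfrac q2-\tfrac54,\,\tfrac q2+\tfrac34\},\quad
\{\tfrac q2-\tfrac34,\,\tfrac q2+\tfrac54\},\tag{7}
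$$

and within their mirror images under $k\to-k$. These momenta are 18 distinct affine functions of $q$. Two of them coincide only for $q$ in a finite set $\mathcal Z$. We call $I$ *admissible* if its endpoints are rational and its 18 images are pairwise disjoint. Each momentum then belongs to a resonant cluster at most once during the pulse.

Consider a triple $k-1,k,k+1$ with $k\in I$. Up to a common phase, write its state as

$$
a_-e^{i\varphi_1}|k-1\rangle+a_0|k\rangle+a_+e^{-i\varphi_2}|k+1\rangle .
$$

Where $\chi=1$, the resonant terms give $i\dot a=\eta\,h(\delta)a$, with

$$
h(\delta)=\begin{pmatrix}-\delta&1&\tfrac12e^{-i\Phi}\\ 1&\tfrac32&1\\ \tfrac12e^{i\Phi}&1&\delta\end{pmatrix},\qquad
\delta=\frac{k-q}{\eta},\qquad \Phi=\theta_p-\theta.\tag{8}
$$

Reflection of $x$ changes the sign of $\theta_p$. The mirror triple therefore obeys the same equation with $\Phi=-\theta_p-\theta$.

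An eigenvalue $\lambda$ of $h$ is degenerate exactly when all $2\times2$ minors of $h-\lambda$ vanish. This requires

$$
\tfrac32-\lambda=2e^{i\Phi},\qquad -\delta-\lambda=\delta-\lambda=\tfrac12e^{i\Phi}.
$$

The only solution is $e^{i\Phi}=1$, $\delta=0$, $\lambda=-\tfrac12$. At this point the third eigenvalue is $\tfrac52$. The degenerate plane is spanned by $(1,0,-1)/\sqrt2$ and $(1,-1,1)/\sqrt3$, and on it $\partial_\delta h$ has eigenvalues $\pm2/\sqrt6$. Hence the two lower levels cross transversally.

During the pulse $\delta$ sweeps from large positive to large negative values. Following the analytic eigenvalue branches gives two possible outcomes:

$$
e^{i\Phi}\ne1:\quad k-1\leftrightarrow k+1,\qquad\qquad
e^{i\Phi}=1:\quad k-1\to k\to k+1\to k-1.\tag{9}
$$

Each two-level cluster in (7) passes through an avoided crossing and is swapped, whatever the value of $\theta$.

An *exchange* consists of a pulse with $\theta=\theta_p$ followed by a pulse with $\theta=0$, both on the same admissible $I$. Since $e^{2i\theta_p}\neq1$, the mirror triple is reversed twice. The two-level clusters are also swapped twice. The original triple undergoes the cycle in (9) and then the reversal. The net result is the permutation $\pi_I$ that swaps $k-1$ and $k$ for every $k\in I$ and fixes all other momenta. Appendix A shows that the exact dynamics follows this rule.

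**Lemma 1.** *Let $G$ be the propagator of an exchange. For every irrational $k$,*

$$
\lim_{\rho\to0}\,\liminf_{\eta\to0}\,\big|\langle\pi_I(k)|G|k\rangle\big|=1.
$$

## IV. OPTIMAL QUALITY OF RATCHET TRANSPORT

**Theorem 1.** *Let $s\sin\theta_p\ne0$, $v\in\mathbb R$ and $\epsilon>0$. There is a smooth periodic drive with $|E|\le\epsilon$ such that, for every packet, the limits $J$ and $D_{\rm eff}$ exist and*

$$
(J-v)^2+D_{\rm eff}\le\epsilon^2\|\psi\|_*^2.\tag{10}
$$

*This holds for all switch-on times in a set that contains $t_0=0$, is independent of $\psi$, and fills at least a fraction $1-\epsilon$ of the period.*

For $\epsilon\|\psi\|_*<|v|$, Eq. (10) gives

$$
Q\ge\Big(\frac{|v|}{\epsilon\|\psi\|_*}-1\Big)^2 .
$$

This determines the optimum for the Gaussian packets of Ref. [4]. At every width, $\sup_EQ=\infty$ if $s\sin\theta_p\ne0$, while otherwise no drive produces a current.

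A constant velocity is only one of the available targets.

**Theorem 2.** *Let $s\sin\theta_p\ne0$ and $\epsilon>0$, and let $g$ be real and continuous with at most linear growth. There is a smooth periodic drive with $|E|\le\epsilon$ such that, for $t_0=0$ and every packet,*

$$
\lim_{t\to\infty}\Big\|\Big(\frac{x(t)}t-g(p)\Big)\psi\Big\|\le\epsilon\|\psi\|_*.
$$

### A. From an ideal schedule to the asymptotic velocity

A *flight* is a time interval of length $\eta^{-3}$ with $E=0$. A *schedule* is a finite list of exchanges and flights that contains at least one flight and whose permutations $\pi_I$ multiply to the identity. Repeating it gives a smooth periodic drive with $|E|\le(8+2/|s|)\eta$. The pulses occupy a fraction $O(\eta/\rho)$ of the period.

Let $u(k)$ be the mean, over the flights of one period, of the momentum of an ideal particle that starts at $k$ and follows the permutations exactly.

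The following estimates are proved in Appendices B and C. Their essential feature is that the constant does not depend on $\eta$ or $\rho$, although $T$ diverges as these parameters vanish.

**Lemma 2.** *Fix a schedule. There is a constant $C$ such that, for all sufficiently small $\rho$, all $\eta\le\rho$, all $\kappa,m$, and $0\le t\le nT$ with $n\geq1$,*

$$
\|p(t)|m\rangle\|\le C(\langle m\rangle+n^{1/5}),\qquad
\|p^2W(t)|m\rangle\|\le C(\langle m\rangle+n)^2.\tag{11}
$$

*Moreover, $A_n$ has a limit $V$, and*

$$
|||A_n-V|||\le Cn^{-1/10}.\tag{12}
$$

We have $x(t)=x+\int_0^tp(t')\,dt'$. By (11), the last incomplete period contributes $O(n^{-4/5})$ to $x(t)\psi/t$. Thus $x(t)\psi/t\to V\psi$, as anticipated in Sec. II.

We now claim that, for every fixed schedule,

$$
\lim_{\rho\to0}\,\limsup_{\eta\to0}\,|||V-u(p)|||=0.\tag{13}
$$

Fix $n$, $m$ and an irrational $\kappa$. During a flight within the first $n$ periods, let $k'$ be the momentum of the ideal particle. Let $\xi$ be the component of $W(t)|m\rangle$ orthogonal to $|k'\rangle$. Its norm is constant during the flight and, by Lemma 1, tends to zero in the iterated limit. By (11),

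$$
\|(p(t)-k')|m\rangle\|^2\le\|\xi\|\,\|(p-k')^2W(t)|m\rangle\|\to0.
$$

The pulses have vanishing weight in the average (4), again by (11). Hence $\|(A_n-u(p))|m\rangle\|\to0$.

This norm is at most $C(\langle m\rangle+n^{1/5})$, so Fatou's lemma gives $|A_n-u(p)|_m\to0$. The same bound makes large $m$ uniformly negligible in $|||\cdot|||$. Therefore $|||A_n-u(p)|||\to0$ for fixed $n$. By (12), the iterated upper limit of $|||V-u(p)|||$ is at most $Cn^{-1/10}$. Since $n$ is arbitrary, (13) follows.

### B. Choice of the schedule

Given an integer $N'$ and $0<\zeta<1$, choose finitely many disjoint closed intervals $K_i\subset(0,1)$ with these properties:

- Each has length at most $\zeta$, and their total length is at least $1-\zeta$.
- The interval $K_i+m$ is admissible for every $|m|\le N'$.

Such a choice exists. After small neighborhoods of $\mathcal Z$ modulo one are removed, the 18 functions stay a positive distance apart. All sufficiently short remaining intervals with rational endpoints are then admissible. Fix a point $\kappa_i\in K_i$ for each $i$.

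The exchange on $K_i+m$ transposes the levels $m-1$ and $m$ for $\kappa\in K_i$ and permutes nothing else. Adjacent transpositions generate all permutations. We can therefore implement any permutation of the levels $|m|\le N'$, independently on each $K_i$.

*Proof of Theorem 1.* Choose integers $N$ and $L$, and put

$$
j_{il}=\big\lfloor2(v-\kappa_i)+l/L\big\rfloor,\qquad l=0,\dots,L-1 .
$$

These integers satisfy $|j_{il}|\le b:=2|v|+3$. Take $N'\ge N+b$. For $\kappa\in K_i$, let $R_l$ be the reflection $m\mapsto j_{il}-m$ on the levels with $|m-j_{il}/2|\le N$. Let it be the identity elsewhere. The schedule is

$$
\text{flight},\ R_l,\ \text{flight},\ R_l\qquad\text{for }l=0,\dots,L-1.\tag{14}
$$

Each pair of flights is a momentum echo in which the initial level $m$ cancels. For $\kappa\in K_i$ and $|m|\le N-b$, Hermite's identity $\sum_l\lfloor y+l/L\rfloor=\lfloor Ly\rfloor$ gives

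$$
u(\kappa+m)=\kappa+\frac1{2L}\sum_lj_{il}=\kappa+\frac{\lfloor2L(v-\kappa_i)\rfloor}{2L}.
$$

This differs from $v$ by at most $\zeta+1/(2L)$.

A cyclic shift of (14) that starts at another flight is again a schedule. Its starting level lies on one of the same closed orbits, so the same estimate holds for $|m|\le N-2b$. For all these shifts, and for all $\kappa$ and $m$, we also have $|u(\kappa+m)|\le\langle m\rangle+2b$. Consequently, for $N>4b$,

$$
|||u(p)-v|||\le C_v\big(\sqrt\zeta+L^{-1}+N^{-1}\big),
$$

where $C_v$ depends only on $v$.

Choose $N,L,\zeta$ to make this smaller than $\epsilon/2$. Next choose $\rho$, and then $\eta$, so that (13) gives $|||V-u(p)|||<\epsilon/2$ for each of the finitely many shifts. We can take $\eta$ small enough that $|E|\le\epsilon$ and the flights fill a fraction $1-\epsilon$ of the period.

Equations (3) and (5) now give (10) when $t_0$ is the beginning of a flight. Starting a time $t'$ later in that flight amounts to replacing $\psi$ by $e^{iH_0t'}\psi$, which has the same norm $\|\cdot\|_*$. ∎

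*Proof of Theorem 2.* Use $L=2(2N+1)$ flights and assign two of them to each level $|m|\le N$. For $\kappa\in K_i$, transpose $m$ with a level $m_1$ before its first assigned flight, and undo the transposition afterwards. Do the same with a level $m_2$ for its second flight. Taking $|m_1|,|m_2|>N$, we obtain

$$
u(\kappa+m)=\kappa+m+\frac{m_1+m_2-2m}{L}.
$$

The sum $m_1+m_2$ can be any integer. We can thus arrange $|u(\kappa_i+m)-g(\kappa_i+m)|\le1/L$, with $N'$ depending only on $N$ and $g$.

A level with $|m|>N$ is only ever moved to a level of smaller modulus, so $|u|\le\langle m\rangle$ there. Outside the $K_i$ we have $u(k)=k$. The growth bound on $g$ and its uniform continuity on compact sets imply

$$
\limsup_{\zeta\to0}|||u(p)-g(p)|||\le C_g/N .
$$

Choose $N$, $\zeta$, $\rho$ and $\eta$ in this order, and apply (5) and (13). ∎

## V. CONCLUSION

A parity-breaking biharmonic lattice, driven only through its height, can act as an arbitrarily good conveyor for any wave packet. Current and dispersion are not subject to a trade-off, and neither a small packet width nor a small drive amplitude limits the attainable quality. The poor performance of narrow packets anticipated in Ref. [4] may occur for a given drive, but it can always be overcome by another drive.

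The price is a long and structured period. Our drives lie outside the two-harmonic family studied in Ref. [4], and we have not estimated the period needed to reach a given $Q$. Finding the shortest such period is a natural next problem. The effects of interactions and disorder also remain to be studied.

## APPENDIX A: ACCURACY OF AN EXCHANGE

It suffices to treat one pulse in a subspace with irrational $\kappa$. In the interaction picture, the Hamiltonian $H_{\rm int}$ is a sum of terms

$$
\eta\chi\,c\,e^{i\Theta(t)}|k+j\rangle\langle k|,\qquad j=\pm1,\pm2.
$$

Here $c$ is a constant, and $\dot\Theta$ is $e_{k+j}-e_k$ plus or minus one of the three drive frequencies.

Resonances occur at finitely many irrational values $q_*$, all in the interior of $I$. For small $\rho$ we have $\chi=1$ near each of them. Surround them by disjoint windows $|q-q_*|\le w$. We take the limits in the order $\eta\to0$, $w\to0$, $\rho\to0$.

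Outside the windows let $\mathcal N=H_{\rm int}$. Inside a window let $\mathcal N$ contain all terms that are not resonant at $q_*$. In either case, the detunings in $\mathcal N$ are bounded away from zero, uniformly in $k$.

Define the Hermitian operator $X$ by dividing each term of $\mathcal N$ by $i\dot\Theta$. Then $\|X\|=O(\eta)$ and $\dot X=\mathcal N+O(\eta^3)$. The transformation $e^{iX}=1+O(\eta)$ changes the generator to

$$
H_{\rm int}-\mathcal N+i[X,H_{\rm int}]-\tfrac i2[X,\mathcal N]+O(\eta^3).\tag{A1}
$$

The last term is negligible, since the pulse lasts $O(\eta^{-2})$ at fixed $\rho$.

*Outside the windows.* In the slow time $\sigma=\eta^2t$, the generator $i[X,\mathcal N]/(2\eta^2)$ is bounded and banded. Remove its diagonal by phases, whose $\sigma$-derivatives are bounded, and call the remaining generator $B(\sigma)$.

Each entry $\langle k'|B|k\rangle$ is a finite sum of oscillating terms whose amplitudes have bounded $\sigma$-derivatives. Their frequencies in $\sigma$ are $\eta^{-2}[\alpha+\beta q+O(\eta)]$, where $\beta$ is an integer and $\alpha\in e_{k'}-e_k+\tfrac12\mathbb Z$. The number $\alpha$ is irrational, so $\alpha+\beta q$ has at most one zero. Excise a short interval around that zero and integrate by parts elsewhere. This shows that $Z(\sigma)=\int^\sigma B$ satisfies $Z(\sigma)|k\rangle\to0$ uniformly in $\sigma$.

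For the propagator $Y$ generated by $B$, integration by parts gives

$$
Y^\dagger|k\rangle-|k\rangle=iY^\dagger Z|k\rangle+\int Y^\dagger BZ|k\rangle\,d\sigma\ \longrightarrow\ 0.
$$

Between the windows, each plane wave therefore acquires only a phase in the limit.

*Inside a window.* The commutators in (A1) are $O(\eta^2)$, with a constant independent of small $w$. They act for the time $2w/(\rho\eta^2)$ and cause an error $O(w/\rho)$.

The resonant terms form disjoint blocks of size two or three. In the time $\tau=\eta t$, each block has a Hamiltonian $\delta\Lambda+\Gamma$, where $\Gamma$ is constant and $\Lambda$ is diagonal with distinct entries. The parameter $\delta=(q_*-q)/\eta$ runs from $w/\eta$ to $-w/\eta$ at speed $\rho$. The three-level blocks are given by (8). The two-level blocks have nonzero coupling, so their eigenvalues never cross.

The eigenprojectors $P_\alpha(\delta)$ continue analytically through the crossing. Near infinity they are analytic in $1/\delta$ and tend to plane-wave projectors [13]. Hence $\|P_\alpha'\|$ is integrable on the real line.

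Over any interval of $\delta$, the Heisenberg operator $Y^\dagger P_\alpha Y$ of the block changes by at most $\int\|P_\alpha'\|\,d\delta$, whatever the speed. Distant tails and a small neighborhood of the crossing thus contribute arbitrarily little. On the remaining compact intervals the eigenvalues are simple, and the adiabatic theorem [13] bounds the change by $O(\rho)$.

The populations therefore follow the analytic branches with probability tending to one. This proves (9), the two-level swaps, and Lemma 1. ∎

## APPENDIX B: LEAKAGE TO HIGH MOMENTA

From here on, constants may depend on the schedule and the lattice, but not on $\eta,\rho,\kappa$. We adapt the iterative decoupling used for systems with growing gaps [14]. Fix $r=25$.

Let $\Pi_M$ project on the levels $m>M$, where $M\in\mathbb Z$. Consider one pulse, take $|M|$ large, and put $\mu=\eta/|M|$. Call an operator *of order $j$* if it has the form

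$$
\sum_\nu B_\nu(t)e^{i\nu\cdot\varphi(t)},\qquad \|\partial_t^lB_\nu\|\le C_l\,\eta^{1+l}\mu^j\quad(l\geq0).
$$

Here $\nu$ runs over a bounded subset of $\mathbb Z^2$. The $B_\nu$ must have bounded bandwidth and vanish to all orders at the ends of the pulse. All these bounds must be independent of $M$. The operator $E(t)U$ is of order zero.

Suppose that the Hamiltonian equals $H_0+B+\mathcal O$, up to a remainder of norm $O(\eta\mu^r)$. Here $B$ is of order zero and commutes with $\Pi_M$, while $\mathcal O$ is of order $j$ and only connects opposite sides of the cut at $M$. Being banded, $\mathcal O$ is supported within a bounded distance of the cut. Define the Hermitian operator

$$
X_{mm'}=\sum_\nu\frac{(\mathcal O_\nu)_{mm'}\,e^{i\nu\cdot\varphi}}{i(e_{\kappa+m}-e_{\kappa+m'}+\nu\cdot\dot\varphi)}.
$$

For large $|M|$, the denominators have modulus at least $|M|/2$. Thus $\|X\|=O(\mu^{j+1})$ and

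$$
\dot X+i[H_0,X]=\mathcal O+\mathcal O',
$$

where $\mathcal O'$ comes from differentiating the slow coefficients and is of order $j+1$. Up to the rotated remainder, the transformation $e^{iX}$ produces the Hamiltonian

$$
H_0+\sum_{l\ge0}(i\,\mathrm{ad}_X)^l\Big[\frac{B+\mathcal O}{l!}-\frac{\mathcal O+\mathcal O'}{(l+1)!}\Big].
$$

The term $l=0$ is $B-\mathcal O'$. The terms with $1\le l<r$ are of order $j+1$, and the rest have total norm $O(\eta\mu^r)$. Splitting the new terms across the cut restores the original form with $j+1$ in place of $j$.

After $r$ steps, the commutator of the Hamiltonian with $\Pi_M$ is $O(\eta\mu^r)$. Its integral over the pulse is $O(\eta^{r-1}\rho^{-1}|M|^{-r})$, which is $O(|M|^{-r})$ because $\eta\le\rho$. The accumulated transformation $S(t)$ acts only within a bounded distance of the cut and equals the identity at both ends of the pulse.

Flights commute with $\Pi_M$, and the schedule contains finitely many pulses. Hence

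$$
\|[S(t)W(t),\Pi_M]\|\le C\langle M\rangle^{-r},\qquad0\le t\le T.\tag{B1}
$$

For the finitely many small $|M|$, this holds with $S=1$ after increasing $C$. If $P_M$ projects on the levels $|m|\le M$, it follows that

$$
\|[F,P_M]\|\le CM^{-25}\qquad(M\geq1).\tag{B2}
$$

Now let $|m-m'|$ exceed a sufficiently large constant. Choose a cut between $m$ and $m'$ such that $S$ acts trivially on $|m\rangle$. It can be placed within a bounded distance of whichever index has the larger modulus. Equation (B1) then gives

$$
|\langle m|W(t)|m'\rangle|\le C(\langle m\rangle+\langle m'\rangle)^{-25}.
$$

The remaining entries lie in a band of fixed width and have modulus at most one. The Schur test therefore bounds $[p,W(t)]$ and $[p,[p,W(t)]]$ uniformly for $0\le t\le T$. By the Leibniz rule, for $0\le t,t'\le2nT$,

$$
\|[p,W(t,t')]\|\le Cn,\qquad\|[p,[p,W(t,t')]]\|\le Cn^2.\tag{B3}
$$

This proves the second bound in (11).

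For the first bound, put $M_1=|m|+\lceil n^{1/5}\rceil$. For $0\le j\le n$, Eq. (B2) gives

$$
\|pF^j|m\rangle\|\le M_1+1+\sum_{M\ge M_1}\|(1-P_M)F^j|m\rangle\|
\le M_1+1+Cn\sum_{M\ge M_1}M^{-25}.
$$

This is at most $C(\langle m\rangle+n^{1/5})$. An incomplete period adds only a constant, by (B3). ∎

## APPENDIX C: CONVERGENCE OF THE MEAN VELOCITY

### 1. A sum rule

The following inequality is a relative of the $f$-sum rule for Bloch bands. Let $G(\kappa)$, $0\le\kappa\le1$, be a twice continuously differentiable family of $d\times d$ unitary matrices. Assume $\|G'\|\le b$ and $\|G''\|\le b^2$, with $b\ge1$. Put

$$
a=iG^\dagger G',\qquad a_n=\frac inG^{-n}\partial_\kappa G^n=\frac1n\sum_{j=0}^{n-1}G^{-j}aG^j,
$$

and let $a_\infty=\lim_n a_n$. Then, in the Hilbert–Schmidt norm,

$$
\int_0^1\|a_n-a_\infty\|_{\rm HS}^2\,d\kappa\le\frac{17\,d^2b^2}{n}.\tag{C1}
$$

To prove this, fix $\kappa$ and use an eigenbasis of $G$ with eigenvalues $e^{-i\vartheta_\alpha}$. Write $\Delta=\vartheta_\alpha-\vartheta_\beta$. The modulus of $n^{-1}\sum_je^{ij\Delta}$ is at most one, and also at most $1/(n|\sin(\Delta/2)|)$. Therefore

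$$
\|a_n-a_\infty\|_{\rm HS}^2\le\frac1n\sum_{e^{i\Delta}\ne1}|a_{\alpha\beta}|^2\big(1+|\cot(\Delta/2)|\big).\tag{C2}
$$

Consider the Hermitian matrix

$$
\mathcal X=\frac{G\otimes\bar G-(G\otimes\bar G)^\dagger}{2i},\qquad\|\mathcal X'\|\le2b,\quad\|\mathcal X''\|\le4b^2 .
$$

In the product basis, its eigenvalue at $(\alpha,\beta)$ is $-\sin\Delta$. For $\alpha\ne\beta$, the entry of $\mathcal X'$ between $(\alpha,\beta)$ and $(\beta,\beta)$ is $-\tfrac12(1+e^{-i\Delta})a_{\alpha\beta}$.

Let $f(y)=\sqrt{y^2+\varepsilon^2}$, and let $y_\mu$ be the eigenvalues of $\mathcal X$. The Daleckii–Krein formula [15] gives

$$
\partial_\kappa^2\operatorname{tr}f(\mathcal X)=\operatorname{tr}[f'(\mathcal X)\mathcal X'']
+\sum_{\mu,\nu}|\mathcal X'_{\mu\nu}|^2\,\frac{f'(y_\mu)-f'(y_\nu)}{y_\mu-y_\nu},
$$

where the quotient means $f''$ at coinciding eigenvalues. All terms in the last sum are nonnegative, because $f$ is convex. Keep only those with $\mu=(\alpha,\beta)$, $\nu=(\beta,\beta)$ and $e^{i\Delta}\ne1$. Integrating over $\kappa$ and using $|f'|\le1$, we find

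$$
\int_0^1\sum_{e^{i\Delta}\ne1}\frac{|a_{\alpha\beta}|^2\cos^2(\Delta/2)}{\sqrt{\sin^2\Delta+\varepsilon^2}}\,d\kappa
\le4d^2b+4d^2b^2\le8d^2b^2.
$$

Letting $\varepsilon\to0$ bounds the integral of the cotangent sum in (C2) by $16d^2b^2$. The other sum is at most $db^2$. This proves (C1).

### 2. Reduction to finitely many levels

Take $n$ larger than a constant $n_*$ that depends only on the schedule and the lattice. Put $M=\lceil n^{1/5}\rceil$ and $P=P_M$. Differentiating the propagator twice gives

$$
\partial_\kappa^2W(t)=-itW(t)-2\iint_{0<t_2<t_1<t}W(t,t_1)\,p\,W(t_1,t_2)\,p\,W(t_2)\,dt_1dt_2.
$$

Together with (4) and (B3), this implies

$$
\|\partial_\kappa^l(F^jP)\|\le C[jT(M+j)]^l,\qquad l=1,2,\quad j\ge1.\tag{C3}
$$

Let $Y=PFP$ and $B=(1-P)FP$. By (B2), $\|B\|\le Cn^{-5}\le\tfrac12$. On the range of $P$ we have $Y^\dagger Y=1-B^\dagger B$. The matrix $G=Y(Y^\dagger Y)^{-1/2}$ is thus unitary, and

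$$
\|FP-G\|\le\|B\|+\|B\|^2\le Cn^{-5}.
$$

The binomial series for $(Y^\dagger Y)^{-1/2}$ can be differentiated twice with bounds independent of the dimension. Hence (C3) gives $\|\partial_\kappa^lG\|\le(CTM)^l$ for $l=1,2$.

For $n\le j\le2n$, put $\mathcal F=F^jP-G^j$. Telescoping and (C3) give

$$
\|\mathcal F\|\le Cn^{-4},\qquad\|\mathcal F''\|\le Cn^4T^2 .
$$

For $0<\gamma\le\tfrac12$, Taylor's formula yields

$$
\sup\|\mathcal F'\|\le\frac2\gamma\sup\|\mathcal F\|+\frac\gamma2\sup\|\mathcal F''\|.
$$

The choice $\gamma=1/(n^4T)$ gives $\|\mathcal F'\|\le CT$. By (4),

$$
A_jP-\frac{a_j}{T}=\frac{i}{jT}F^{-j}\big[\mathcal F'-\mathcal FG^{-j}\partial_\kappa G^j\big],
$$

and the right-hand side has norm at most $C/n$.

Now apply (C1) with $d=2M+1$ and $b=CTM$. The period $T$ cancels, and for $|m|\le M$ we obtain

$$
|A_j-A_n|_m\le\frac Cn+\frac{CM^2}{\sqrt n}\le Cn^{-1/10},\qquad n\le j\le2n.\tag{C4}
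$$

Summing (C4) over successive doublings of $n$ shows that $A_n|m\rangle$ is a Cauchy sequence in $L^2(d\kappa)$. Its limit $V|m\rangle$ satisfies

$$
|A_n-V|_m\le Cn^{-1/10}\qquad\text{for } n\ge n_m:=n_*+|m|^5 .
$$

For $n<n_m$, Eq. (11) gives

$$
|A_n-V|_m\le|A_n|_m+|A_{n_m}|_m+C\le C\langle m\rangle\le C\langle m\rangle^{3/2}n^{-1/10}.
$$

These two bounds prove (12) and complete the proof of Lemma 2. ∎
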